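\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\partial}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Embeddedness of timelike maximal surfaces\\ via commuting null flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Paxton's theorem that a properly immersed timelike maximal surface in $\RR^{1+2}$ is embedded, and that its compact subsets are graphs over timelike planes. The two null vector fields with unit time component commute because the mean curvature vanishes, and they are complete because the immersion is proper. Their flows therefore act transitively on the surface, and this replaces the construction of global isothermal coordinates. Since no assumption on the topology is needed, the same argument gives the theorem of Nguyen \& Tian that there are no proper timelike maximal cylinders.
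\end{abstract}
\tableofcontents

\section{Introduction \& statement of main results}
A properly immersed minimal surface in Euclidean space $\RR^3$ may cross itself, as Enneper's surface does, whilst an entire minimal graph has to be flat. For timelike maximal surfaces in Minkowski space $\RR^{1+2}$, that is, timelike surfaces of zero mean curvature, the situation is reversed. There are many non-planar entire graphs (see Magid \cite{magid}, Milnor \cite{milnor}, Lindblad \cite{lindblad} and Wong \cite{wong}). However, Nguyen \& Tian \cite{NT} showed that no closed curve evolves to a globally smooth timelike maximal cylinder, and Paxton \cite[Theorem 1.1]{paxton} ruled out self-intersections:

\begin{thm}[Paxton]\label{main}
Every smooth proper timelike immersion $\phi\colon\RR^2\to\RR^{1+2}$ of zero mean curvature is an embedding, and every compact set $K\subseteq\phi(\RR^2)$ is a smooth graph over some timelike plane, which may depend on $K$.
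\end{thm}

The dependence on $K$ is unavoidable \cite[Example 3.5]{paxton}. In this note we give a simpler proof of Theorem \ref{main}. It uses nothing about the domain except that it is connected and oriented, so it also yields the following statement, which includes the non-existence of proper maximal cylinders.

\begin{cor}\label{topology}
If a connected surface $M$ without boundary admits a smooth proper timelike immersion into $\RR^{1+2}$ of zero mean curvature, then $M$ is diffeomorphic to $\RR^2$.
\end{cor}

Most of the work in \cite{paxton} lies in constructing global isothermal coordinates, following Bellettini, Hoppe, Novaga \& Orlandi \cite{BHNO}. The surface is first split as a product by a gradient flow of the time function, and the time slices are parametrised by arclength. A transport equation is then solved to make the coordinates orthogonal, and its Cauchy data are chosen by means of a conservation law. Finally the resulting wave equation is solved by d'Alembert's formula.

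We need none of these steps. The surface carries two canonical null vector fields $L_\pm$, and a brief computation shows that they commute. An orbit of their joint flow gives a \emph{surjective} map $F\colon\RR^2\to M$. We then show that $\phi\circ F$ is injective, which settles the injectivity of $\phi$ and of $F$ together. In particular, we never have to prove beforehand that any system of coordinates is global.

\begin{rem}[Earlier work]
The last step of our proof separates two disjoint arcs of the circle by a line and deduces that a coordinate is monotone on time slices. This step is Paxton's \cite[Section 3.1]{paxton}, and the separation already occurs in \cite[Lemma 2.2]{NT}. We prove it again below.

The representation of a timelike maximal surface as a sum of two null curves is classical. For global versions see \cite{magid,milnor} and Weinstein \cite[Chap.\ 7]{weinstein}. Akamine \& Umehara \cite{AU} have recently studied such sums, given in advance on all of $\RR^2$ and transverse to the time direction, and show among other things that their spatial projection is injective.

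Katanaev \cite[Lemma 4.2]{katanaev} obtains conformal coordinates from commuting vector fields attached to a solution of the wave equation. If this solution is taken to be the time function, the sum and difference of his fields are our $L_\pm$, so the identity $[L_+,L_-]=0$ is not itself new. The use of completeness to extend a Chebyshev net goes back to Hilbert's theorem on surfaces of constant negative curvature \cite{hilbert}, and the open-orbit argument is the one familiar from Liouville's theorem on integrable systems \cite[\S49]{arnold}. Our contribution is to combine these ideas so that the gauge construction drops out. The proof does not rely on any result quoted in this remark.
\end{rem}

{\bf Structure of the paper.} In Section \ref{prelim} we write the maximal surface equations in a null frame (Lemma \ref{commute}) and construct the map $F$ (Lemma \ref{orbit}). In Section \ref{embed} we prove Theorem \ref{main} and Corollary \ref{topology}, and illustrate the role of properness with an example.

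\section{Preliminaries}\label{prelim}
We write points of $\RR^{1+2}$ as $x=(x^0,\vec x)$ with $\vec x\in\RR^2$. The Minkowski metric is $\eta(x,y)=-x^0y^0+\la\vec x,\vec y\ra$, where $\la\cdot,\cdot\ra$ is the Euclidean inner product. A set is a \emph{smooth graph} over a timelike plane $P$ with unit normal $n$ if it is contained in $\{y+h(y)n\colon y\in\Omega\}$ for some open $\Omega\subseteq P$ and some smooth $h\colon\Omega\to\RR$.

From now on $M$ is a connected oriented surface without boundary, and $\phi\colon M\to\RR^{1+2}$ is a smooth proper timelike immersion of zero mean curvature. Theorem \ref{main} is the case $M=\RR^2$.

\subsection{Maximal surface equations in a null frame}
Let $g=\phi^*\eta$, and for a vector field $X$ on $M$ write $X\phi=d\phi(X)$. A timelike plane contains exactly two null lines, and each of them contains exactly one vector with time component $1$. So at each point of $M$ there is a unique positively oriented basis $(L_+,L_-)$ of the tangent space such that
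\begin{equation}\label{frame}
L_\pm\phi=(1,a_\pm),\qquad |a_\pm|=1,\qquad a_+\neq a_-.
\end{equation}
The vector fields $L_\pm$ are smooth, because in a local $g$-orthonormal frame $(e_0,e_1)$ they are the null fields $e_0\pm e_1$ divided by the non-vanishing functions $(e_0\pm e_1)\phi^0$.

The second fundamental form $\II(X,Y)$ is the normal part of $X(Y\phi)$, and is symmetric. In the null frame its trace is $2\,\II(L_+,L_-)/g(L_+,L_-)$. Zero mean curvature thus means that $L_-(L_+\phi)$ and $L_+(L_-\phi)$ are tangent to the surface.

\begin{lem}\label{commute}
We have $L_-a_+=0$, $L_+a_-=0$ and $[L_+,L_-]=0$.
\end{lem}
\begin{proof}
The vector $L_-(L_+\phi)=(0,L_-a_+)$ is tangent and has zero time component, so it is a multiple of $L_+\phi-L_-\phi$. That is, $L_-a_+=\lambda(a_+-a_-)$ for some function $\lambda$. Differentiating $|a_+|^2=1$ gives
\[
0=\la L_-a_+,a_+\ra=\lambda\bigl(1-\la a_+,a_-\ra\bigr).
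\]
Distinct unit vectors have inner product less than $1$, so $\lambda=0$. Hence $L_-a_+=0$, and by symmetry $L_+a_-=0$. Finally $d\phi([L_+,L_-])=(0,L_+a_--L_-a_+)=0$, and $d\phi$ is injective.
\end{proof}

\subsection{The null flows}
We use two textbook facts about smooth vector fields \cite[Lemma 9.19 \& Theorem 9.44]{lee}. First, an integral curve that stays in a compact set as its parameter approaches a finite value extends past that value. Second, complete vector fields with zero Lie bracket have commuting flows.

\begin{lem}\label{orbit}
There is a surjective local diffeomorphism $F\colon\RR^2\to M$ with $\dd_uF=L_+\circ F$ and $\dd_vF=L_-\circ F$.
\end{lem}
\begin{proof}
By \eqref{frame}, the image under $\phi$ of an integral curve of $L_\pm$ has Euclidean speed $\sqrt2$, so it is bounded on bounded parameter intervals. As $\phi$ is proper, the integral curve stays in a compact set on such intervals. Thus $L_\pm$ are complete.

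By Lemma \ref{commute} their flows $\Phi_\pm$ commute, so
\[
F_p(u,v)=\Phi_+^u\Phi_-^v(p)=\Phi_-^v\Phi_+^u(p)
\]
defines an action of $\RR^2$ on $M$. The first expression gives $\dd_uF_p=L_+\circ F_p$ and the second gives $\dd_vF_p=L_-\circ F_p$. Hence each $F_p$ is a local diffeomorphism, and each orbit $F_p(\RR^2)$ is open. The orbits partition the connected surface $M$, so there is only one. Take $F=F_p$ for any $p$.
\end{proof}

\section{Embeddedness of maximal surfaces}\label{embed}
\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Take $F$ from Lemma \ref{orbit} and put $f=\phi\circ F$. By Lemma \ref{commute}, $a_+\circ F$ is independent of $v$ and $a_-\circ F$ is independent of $u$. Call these functions $a(u)$ and $b(v)$. Then \eqref{frame}, evaluated at $F(u,v)$, says that
\begin{equation}\label{split}
\dd_uf=(1,a(u)),\quad \dd_vf=(1,b(v)),\quad a(u)\neq b(v)\qquad\text{for all }u,v\in\RR.
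\end{equation}

Fix $R>0$. The set $A=a([-R,R])\subseteq S^1$ is compact and connected, and it contains no value of $b$. It is therefore a closed arc, possibly a single point. If $\omega$ is its midpoint, then $A=\{z\in S^1\colon\la z,\omega\ra\geq c\}$ for some constant $c$. On the strip $S_R=(-R,R)\times\RR$ we thus have
\begin{equation}\label{separate}
\la a(u),\omega\ra\geq c>\la b(v),\omega\ra.
\end{equation}

Let $P$ be the timelike plane spanned by $(1,\vec 0)$ and $(0,\omega)$. In this basis, the orthogonal projection of $f|_{S_R}$ to $P$ is the map $G=(G^0,G^1)=(f^0,\la\vec f,\omega\ra)$, and by \eqref{split}
\[
\dd_uG=\bigl(1,\la a(u),\omega\ra\bigr),\qquad \dd_vG=\bigl(1,\la b(v),\omega\ra\bigr).
\]
These vectors are linearly independent by \eqref{separate}. Moreover $G^0=u+v+\mathrm{const}$, so the level sets of $G^0$ in $S_R$ are segments in the direction $\dd_u-\dd_v$. Along each of them $G^1$ is strictly increasing, again by \eqref{separate}. Hence $G$ is an injective local diffeomorphism, and so a diffeomorphism onto an open set $\Omega\subseteq P$. It follows that $f$ is injective on $S_R$, and that $f(S_R)=(f\circ G^{-1})(\Omega)$ is a smooth graph over $P$.

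Since $R$ is arbitrary, $f=\phi\circ F$ is injective. Since $F$ is surjective, $\phi$ is injective, and a proper injective immersion is an embedding. Finally, if $K\subseteq\phi(M)$ is compact, then so is $\phi^{-1}(K)$. The open sets $F(S_R)$ increase with $R$ and cover $M$, so one of them contains $\phi^{-1}(K)$. For that $R$, the set $K$ lies in the graph $f(S_R)$.
\end{proof}

\subsection{Topology of the surface \& the role of properness}
\begin{proof}[Proof of Corollary \ref{topology}]
If $M$ is orientable, the proof above applies. It shows that $\phi\circ F$ is injective, so the surjective local diffeomorphism $F\colon\RR^2\to M$ is a diffeomorphism. If $M$ were not orientable, its orientation double cover would be connected. Composing the covering map with the immersion would then give a proper timelike maximal immersion of a connected oriented surface that is not injective, which we have shown to be impossible.
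\end{proof}

\begin{rem}
Global isothermal coordinates now come as a by-product. Setting $t=u+v$ and $s=u-v$ in \eqref{split} gives $\dd_tf=(1,\frac{a+b}{2})$ and $\dd_sf=(0,\frac{a-b}{2})$. Up to a shift of $t$, this is the gauge of \cite[Lemma 2.2]{paxton}.
\end{rem}

\begin{ex}[Incomplete null flows]
Identify $\RR^2$ with $\mathbb{C}$, and consider the shrinking circle $\phi(s,t)=(t,e^{is}\cos t)$ of \cite[Example 4.2]{paxton} on the domain $\RR\times(-\frac\pi2,\frac\pi2)$. This timelike maximal immersion is neither proper nor injective. For a suitable orientation, $L_\pm=\dd_t\pm\dd_s$ and $a_\pm=\pm ie^{i(s\pm t)}$. Lemma \ref{commute} still holds, and $a_+\neq a_-$ at each point. But the flows are incomplete, and each of $a_\pm$ covers the whole circle. Completeness is what upgrades the pointwise inequality in \eqref{frame} to the disjointness of the two images in \eqref{split}.
\end{ex}

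\end{document}
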